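\documentclass[12pt]{amsart}
\usepackage{amscd, amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}

\newcommand{\proj}{\mathbf P}
\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xvir}{[X]^{\mathit{vir}}}
\newcommand{\Xivir}{[X_i]^{\mathit{vir}}}
\newcommand{\Xfvir}{[X^f]^{\mathit{vir}}}
\newcommand{\Nvir}{N^{\mathit{vir}}}
\newcommand{\Dvir}{D^{\mathit{vir}}}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\title{Virtual Localization by Specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}

\section{\bf{Introduction}}
We give a short proof of the localization formula of
Graber and Pandharipande [GP] for the virtual fundamental class
of [LT], [BF].

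\begin{thm}
Let $\com^*$ act on a scheme or Deligne-Mumford stack $X$ of finite
type over $\com$, and let $[E^{-1}\rarr E^0]$ be an equivariant
perfect obstruction theory on $X$. Suppose $X$ embeds equivariantly
in a nonsingular variety or Deligne-Mumford stack $Y$. Then
\begin{equation}
\label{main}
\Xvir = \iota_* \sum \frac{\Xivir}{e(\Nvir_i)}
\end{equation}
in $A_*^{\com^*}(X)\otimes_{\Q[t]} \Q[t,\frac{1}{t}]$, where the
$X_i$ are the connected components of the fixed locus.
\end{thm}

The virtual class is built from $[Y]$ in four steps:
$$ Y \ \rightsquigarrow \ C_{X/Y} \ \longleftarrow \ D \
\longrightarrow \ \Dvir \subset E_1 \ \longrightarrow \ X.$$
The first is specialization to the normal cone. The other three
are torsors under the vector bundles $E_0$, $TY$, and $E_1$.
The classical localization formula writes $[Y]$ as a push-forward
from the fixed locus, and we carry this expression through the four
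steps. Specialization leaves its form unchanged. Each torsor
contributes the Euler class of the moving part of its bundle.
The result is (\ref{main}).

The cones are described in Section \ref{cones}. The first step is
taken in Section \ref{normal} and the other three in Section
\ref{torsors}. Two appendices check that the same argument covers
obstruction theories given only in the derived category, and
Deligne-Mumford stacks.

The published proofs known to us go in the opposite direction: they
{\em restrict} $\Xvir$ to the fixed locus and identify the result.
Restriction is itself a specialization to a normal cone, so two
successive specializations must be compared, and this is the hard
step. In [GP] it is done with Vistoli's rational equivalence [V],
followed by the commutativity of refined Gysin maps and an excess
intersection argument. Chang, Kiem, and Li [CKL] restrict by
Manolache's virtual pull-back [M]. Their final deduction is brief,
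but it rests on Chow groups of Artin stacks, on the localization
theorem for the singular space $X$, and again on Vistoli's
equivalence. Aranha, Khan, Latyntsev, Park, and Ravi [AKLPR]
construct a restriction map in motivic Borel-Moore homology and
prove that it is functorial. The versions for other homology
theories in [KP] and [L] follow [CKL] and [GP] respectively.

Here the virtual class is never restricted, and the comparison does
not arise. No refined Gysin map, virtual pull-back, or double
deformation space is used. Apart from localization on the
nonsingular space $Y$, which is reproved in Appendix \ref{stacks},
the intersection theory needed is that of Chapters 1--3 and
Sections 5.1--5.2 of [F]. The hypotheses are those of [GP].
The embedding is removed in [CKL], and the global resolution in
[AKLPR]; we do not reprove these extensions.

The closest earlier argument is the treatment of the zero locus of a
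section in [GP, \S 2], where a refined Euler class is applied to both
sides of the formula for $[Y]$. Also due to [GP] are the idea of
starting from $Y$, the use of the cones $D$ and $\Dvir$,
the fixed obstruction theory of Proposition \ref{fixed}, and the
dimension argument in Appendix \ref{stacks}. The properties of
specialization are Fulton's, and Lemma \ref{tors} is well known
for a vector bundle with no fixed part (see [AKLPR, \S 1.2]).
What is added here is the route through the localization formulas
(\ref{cloc}) and (\ref{dloc}) for the cones themselves.
A localization theorem for relative obstruction theories was presented
in a lecture of Graber [G]; we have not compared its proof with ours.

\section{\bf{The cones and their fixed analogues}}
\label{cones}
Until Appendix \ref{stacks}, all spaces are schemes of finite type
over $\com$. All maps, subschemes, sheaves, and torsors are
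$\com^*$-equivariant. Ranks may vary between connected components.
A bundle and its pull-backs are denoted by the same letter, and
$\iota$ denotes any closed embedding. Chow groups have rational
coefficients, $t$ generates the equivariant Chow ring of a point, and
$$A(Z)= A_*^{\com^*}(Z)\otimes_{\Q[t]} \Q[t,\tfrac{1}{t}].$$

Suppose the action on $Z$ is trivial. A coherent sheaf $S$ on $Z$
is then the sum of its fixed part $S^f$, of weight zero, and its
moving part $S^m$. The Euler class of a bundle of rank $r$ and
weight $k$ acts on $A(Z)=A_*(Z)[t,\frac{1}{t}]$ as $(kt)^r$
plus a nilpotent operator. Hence $e(B^m)$ is invertible for every
bundle $B$ on $Z$. We will divide by Euler classes only on
spaces with trivial action.

Three standard facts will be used. They hold equivariantly because
equivariant Chow groups are ordinary Chow groups of the spaces
$(Z\times (\com^n\setminus 0))/\com^*$ for large $n$ [EG1].
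\begin{enumerate}
\item[(i)] Push-forward by closed embeddings, flat pull-back, and
Chern classes commute with one another. Flat pull-back preserves
fundamental classes [F, \S 1.7, Theorem 3.2].
\item[(ii)] If $\rho: P\rarr Z$ is a torsor under a vector bundle
$B$, then $\rho^*$ is an isomorphism. If $P=B$, with zero section
$z$, then $z_*\alpha= \rho^*(e(B)\cap \alpha)$
[F, Theorem 3.3, Example 3.3.2].
\item[(iii)] For any closed embedding $X\subset Y$, the rule
$[V]\mapsto [C_{V\cap X/V}]$ on subvarieties defines a specialization
map $\sigma: A(Y)\rarr A(C_{X/Y})$ [F, \S 5.2]. It commutes with the
Chern classes of bundles on $Y$.
\end{enumerate}
In [F], (ii) is stated for bundles. A torsor is the complement of the
hyperplane $\proj(B)\subset\proj(B')$ for an extension $B'$ of $\oh_Z$
by $B$, so the general case follows by excision from the projective
bundle theorem. For the last sentence of (iii), recall that
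$\sigma(\alpha)$ is found by pulling $\alpha$ back to
$Y\times(\mathbb{A}^1\setminus 0)$, extending it in any way to the
deformation space, and intersecting with the principal divisor
$C_{X/Y}$. The deformation space maps to $Y$, so each step is
compatible with Chern classes from $Y$.

Now let $X\subset Y$ be as in the Theorem. After deleting
$\overline{X}\setminus X$ from $Y$, the embedding is closed, with
ideal $I$. Let
$$\phi: [E^{-1}\rarr E^0] \rarr [I/I^2 \rarr \Omega_Y|_X]$$
be the obstruction theory, and let $E_0$, $E_1$ be the bundles dual
to $E^0$, $E^{-1}$. As in [GP], we take $\phi$ to be a map of
complexes (Appendix \ref{derived} removes this assumption).
The conditions on $\phi$, that $H^0(\phi)$ be bijective and
$H^{-1}(\phi)$ surjective, amount to the exactness of the mapping cone
sequence
\begin{equation}
\label{seq}
E^{-1}\rarr E^0\oplus I/I^2 \rarr \Omega_Y|_X \rarr 0.
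\end{equation}

Write $C(S)=\operatorname{Spec}\operatorname{Sym} S$, and let $Q$ be the
image of the first map in (\ref{seq}). Then $C(Q)$ is closed in $E_1$.
Since $\Omega_Y$ is locally free, $C(E^0\oplus I/I^2)$ is a
$TY$-torsor over $C(Q)$. Put
$$C=C_{X/Y}, \qquad D=E_0\times_X C \subset C(E^0\oplus I/I^2).$$
The cone $D$ is $TY$-invariant [BF, \S 3], so it is the preimage of a
closed cone $\Dvir\subset C(Q)\subset E_1$. We have obtained three
torsors,
$$p: D\rarr C, \qquad q: D\rarr \Dvir, \qquad \pi: E_1\rarr X,$$
under $E_0$, $TY$, and $E_1$ respectively. The virtual class is
defined by
$$\pi^*\Xvir=[\Dvir].$$

The fixed scheme $Y^f$ is nonsingular, and its tangent bundle is the
fixed part of $TY|_{Y^f}$ [I]. The moving part is therefore the
normal bundle $N$. The fixed scheme of $X$ is $X^f=X\cap Y^f$.
Let $J$ be its ideal in $Y^f$. For a sheaf on $X$, the superscripts
$f$ and $m$ will refer to the restriction to $X^f$. The virtual
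normal bundle is $\Nvir=[E_0^m\rarr E_1^m]$, and
$e(\Nvir)=e(E_0^m)/e(E_1^m)$ by definition.

\begin{pr}
\label{fixed}
The map
$$\psi: [E^{-1,f}\rarr E^{0,f}]\rarr [J/J^2\rarr \Omega_{Y^f}|_{X^f}]$$
induced by $\phi$ is a perfect obstruction theory on $X^f$.
Let $C_f=C_{X^f/Y^f}$, $D_f$, and $\Dvir_f$ be its cones. There is a
commutative diagram
\begin{equation*}
\begin{CD}
C_f @<{p_f}<< D_f @>{q_f}>> \Dvir_f @>>> E_1^f @>{\pi_f}>> X^f \\
@VVV @VVV @VVV @VVV @VVV \\
C @<{p}<< D @>{q}>> \Dvir @>>> E_1 @>{\pi}>> X
\end{CD}
\end{equation*}
in which the vertical maps are closed embeddings. They respect the
three torsor structures via $E_0^f\subset E_0$, $TY^f\subset TY$, and
$E_1^f\subset E_1$.
\end{pr}

\bpf
The sequence (\ref{seq}) stays exact when we restrict to $X^f$ and take
fixed parts. Since $J=I\oh_{Y^f}$ has weight zero, $(I/I^2)^f$
surjects onto $J/J^2$, and its map to $\Omega_{Y^f}|_{X^f}$ factors
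through this quotient. Therefore
\begin{equation}
\label{seqf}
E^{-1,f}\rarr E^{0,f}\oplus J/J^2\rarr \Omega_{Y^f}|_{X^f}\rarr 0
\end{equation}
is exact, which is the first claim.

The surjections $I^n/I^{n+1}\rarr J^n/J^{n+1}$ embed $C_f$ in $C$, and
hence $D_f=E_0^f\times_{X^f}C_f$ in $D$. As (\ref{seqf}) is a termwise
quotient of (\ref{seq}), the latter embedding respects the actions
of the tangent bundles and the maps to $E_1$. Since $q_f$ is
faithfully flat, it follows that $\Dvir_f\subset\Dvir$.
\epf

The virtual class of the fixed locus is the one defined by $\psi$, so
$$\pi_f^*\Xfvir=[\Dvir_f].$$
Its restrictions to the components $X_i$ are the classes $\Xivir$.
The right side of (\ref{main}) is thus $\iota_*(\Xfvir/e(\Nvir))$.

\section{\bf{Localization on the normal cone}}
\label{normal}
The localization formula for the nonsingular variety $Y$ [EG2] is
\begin{equation}
\label{yloc}
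[Y]=\iota_*\frac{[Y^f]}{e(N)} \quad \text{in } A(Y).
\end{equation}
It specializes to a formula of the same shape on the cone $C$, however
singular $C$ may be.

\begin{pr}
\label{conepr}
In $A(C)$,
\begin{equation}
\label{cloc}
[C]=\iota_*\frac{[C_f]}{e(N)}.
\end{equation}
\end{pr}

\bpf
Let $\sigma$ and $\sigma_f$ be the specialization maps of $X\subset Y$
and $X^f\subset Y^f$. A subvariety $V$ of $Y^f$ satisfies
$V\cap X=V\cap X^f$ as schemes, so $\sigma\iota_*=\iota_*\sigma_f$
already on cycles. By (iii), $\sigma_f$ commutes with $e(N)$, and
therefore with its inverse. Now apply $\sigma$ to (\ref{yloc}):
$$[C]=\sigma[Y]=\iota_*\,\sigma_f\Big(\frac{[Y^f]}{e(N)}\Big)
=\iota_*\frac{[C_f]}{e(N)}.$$
\epf

The cone $C_f$ can be smaller than the fixed locus of $C$. For the
curve $xy=0$ in a plane with weights $1$ and $-1$, the first is a
point and the second is a line. The argument needs no information
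about the fixed locus of $C$.

\section{\bf{Proof of the formula}}
\label{torsors}
One lemma handles all three torsors of Proposition \ref{fixed}.

\begin{lm}
\label{tors}
Let $B$ be a bundle on $X$, and let $\rho: P\rarr Z$ be a $B$-torsor
over an $X$-scheme $Z$. Let $Z_f\subset Z$ and $P_f\subset P$ be closed
subschemes lying over $X^f$, with trivial $\com^*$-action. Suppose
$\rho$ and the action of $B^f\subset B$ make $P_f$ a $B^f$-torsor
$\rho_f: P_f\rarr Z_f$. Then, for all $\alpha\in A(Z_f)$,
$$\rho^*\iota_*\alpha=\iota_*\frac{\rho_f^*\alpha}{e(B^m)}
\quad \text{in } A(P).$$
\end{lm}

\bpf
The map $(x,v)\mapsto x+v$ from $P_f\times_{X^f}B^m$ to
$\rho^{-1}(Z_f)$ is an equivariant map of $(B^f\oplus B^m)$-torsors
over $Z_f$, so it is an isomorphism. Thus $\rho^{-1}(Z_f)$ is the total
space of $B^m$ over $P_f$, and the inclusion $z$ of $P_f$ is the
zero section. By (ii), the pull-back of $\alpha$ to $\rho^{-1}(Z_f)$ is
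$z_*(\rho_f^*\alpha/e(B^m))$. Push forward to $P$ and use (i).
\epf

We now prove the Theorem. Pull (\ref{cloc}) back by the $E_0$-torsor
$p$. The Lemma gives
$$[D]=\iota_*\frac{[D_f]}{e(N)\,e(E_0^m)}.$$
The moving part of $TY$ is $N$, so the Lemma for the $TY$-torsor $q$
gives
$$q^*\iota_*\frac{[\Dvir_f]}{e(E_0^m)}
=\iota_*\frac{[D_f]}{e(N)\,e(E_0^m)}=[D]=q^*[\Dvir].$$
Since $q^*$ is injective,
\begin{equation}
\label{dloc}
[\Dvir]=\iota_*\frac{[\Dvir_f]}{e(E_0^m)}
\end{equation}
in $A(\Dvir)$, and hence in $A(E_1)$. Finally, the Lemma for the
$E_1$-torsor $\pi$ gives
$$\pi^*\iota_*\frac{e(E_1^m)\cap\Xfvir}{e(E_0^m)}
=\iota_*\frac{[\Dvir_f]}{e(E_0^m)}=[\Dvir]=\pi^*\Xvir.$$
Since $\pi^*$ is injective, (\ref{main}) follows. \qed

\appendix

\section{\bf{Morphisms in the derived category}}
\label{derived}
Suppose $\phi$ is only a morphism from $E^\bullet$ to
$L^\bullet=[I/I^2\rarr\Omega_Y|_X]$ in the equivariant derived
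category. The one change is that the torsor $p$ need not be trivial.
The construction below unwinds that of [BF]; compare [S, \S 2].

Represent $\phi$ by maps of complexes $a:E^\bullet\rarr K^\bullet$ and
$b:L^\bullet\rarr K^\bullet$, with $b$ a quasi-isomorphism. After
truncation, $K^\bullet$ lies in degrees $-1$ and $0$. Let
$$G=K^{-1}\times_{K^0}(E^0\oplus\Omega_Y|_X).$$
The complex $[G\rarr E^0\oplus\Omega_Y|_X]$ maps quasi-isomorphically
to $K^\bullet$, because $\Omega_Y|_X$ surjects onto $H^0(K^\bullet)$.
Both $a$ and $b$ lift to this complex, by the inclusions of the
summands in degree $0$. The mapping cones of the lifts of $b$ and $a$
then give exact sequences
\begin{equation}
\label{two}
0\rarr I/I^2\rarr G\rarr E^0\rarr 0, \qquad
E^{-1}\rarr G\rarr\Omega_Y|_X\rarr 0.
\end{equation}

The sheaf $G$ takes the place of $E^0\oplus I/I^2$. By the first
sequence, $C(G)\rarr C(I/I^2)$ is an $E_0$-torsor, and this map commutes
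with the $TY$-actions. Let $D$ be the preimage of $C$. By the second
sequence, $D$ is a $TY$-torsor over a closed cone $\Dvir\subset E_1$.
The maps $b$ and $a$ identify
$$[C/TY]=[D/(E_0\oplus TY)]=[\Dvir/E_0],$$
so $\Dvir$ is the cone which defines the virtual class in [BF].

The first sequence of (\ref{two}) is locally split, so it stays exact
on $X^f$. Let $G_f$ be the quotient of $G^f$ by the kernel of
$(I/I^2)^f\rarr J/J^2$. As in the proof of Proposition \ref{fixed},
the sequences
$$0\rarr J/J^2\rarr G_f\rarr E^{0,f}\rarr 0, \qquad
E^{-1,f}\rarr G_f\rarr\Omega_{Y^f}|_{X^f}\rarr 0$$
are exact and are termwise quotients of (\ref{two}). They represent
$\psi$ in the way that (\ref{two}) represents $\phi$. Hence $\psi$ is a
perfect obstruction theory, and the embedding $C(G_f)\subset C(G)$
yields the diagram of Proposition \ref{fixed}. Sections \ref{normal}
and \ref{torsors} use nothing else about $\phi$.

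\section{\bf{Deligne-Mumford stacks}}
\label{stacks}
Let $X\subset Y$ be Deligne-Mumford stacks of finite type. As usual,
diagonals are quasi-compact and separated. The stacks need not be
separated or global quotients. Their rational Chow groups have
push-forward, flat pull-back, excision, Chern classes, the projective
bundle theorem, and intersection with principal divisors, with the
usual properties ([V], [Kr, Theorem 2.1.12, \S 2.2]). They vanish in
negative dimensions. The deformation space is constructed \'etale
locally. So (i)--(iii) remain valid, and we have only to describe the
fixed locus and prove (\ref{yloc}).

Following [GP], let $Y^f$ be the zero substack of the vector field
$\xi$ which generates the action, and let $X^f=X\cap Y^f$. We use the
following form of Sumihiro's theorem [AHR, \S 4.1]: if $\com^*$ acts on
a quasi-separated Deligne-Mumford stack of finite type over $\com$, then
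each $\com$-point has an affine \'etale neighborhood which is
equivariant for a finite cover $\com^*\rarr\com^*$. Passing to such a
cover rescales $t$ and does not change rational equivariant Chow groups.
As in [GP], weights for the cover are read as fractional weights.

We may therefore choose an equivariant \'etale surjection $V\rarr Y$
with $V$ affine. Then $R=V\times_Y V$ is a nonsingular quasi-affine
scheme with a $\com^*$-action. On $V$ and $R$, the zero scheme of $\xi$
is the fixed scheme, since $\xi(g)=kg$ for a function $g$ of weight $k$.
Hence $R^f\rightrightarrows V^f$ is an \'etale presentation of $Y^f$ on
which $\com^*$ acts trivially. This trivializes the action on $Y^f$ and
$X^f$, so fixed and moving parts are defined as before. By [I] applied
to $V$, the stack $Y^f$ is nonsingular, and its normal bundle $N$ is the
moving part of $TY|_{Y^f}$.

\begin{lm}
Formula {\rm (\ref{yloc})} holds for $Y$.
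\end{lm}

\bpf
Let $U=Y\setminus Y^f$ and $d=\dim Y$. Since $\xi$ has no zeros on $U$,
the quotient $[U/\com^*]$ is a Deligne-Mumford stack of dimension less
than $d$. The class $t$ comes from a line bundle on this quotient, and
$t^d$ kills the fundamental class there for dimension reasons. By flat
pull-back, $t^d\cap[U]=0$ in $A_*^{\com^*}(U)$. By excision,
$[Y]=\iota_*\alpha$ for some $\alpha\in A(Y^f)$.

Specialize this equality to the normal bundle $\rho: N\rarr Y^f$, with
zero section $z$. By (iii) and (ii),
$$\rho^*[Y^f]=[N]=z_*\alpha=\rho^*(e(N)\cap\alpha).$$
Therefore $\alpha=[Y^f]/e(N)$.
\epf

Sections \ref{cones}--\ref{torsors} and Appendix \ref{derived} now
apply as written, and the Theorem holds for Deligne-Mumford stacks.

\end{document}
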